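\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\pd}{\partial}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title{Bridge spectra of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every genus $g$ bridge number of a cable knot in terms of its companion, for every nontrivial companion and every cabling slope. We also compute the tunnel number and the entire bridge spectrum of every iterated torus knot and of every iterated cable of a 2-bridge knot.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface which cuts a knot $K\subset S^3$ into trivial arcs has two measures of complexity, its genus and the number of arcs, and one may be traded for the other. Doll \cite{doll} defined the genus $g$ bridge number $b_g(K)$ to be the least number of arcs on one side of such a surface of genus $g$, and Zupan \cite{zupan} assembled these numbers into the \emph{bridge spectrum}
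\[ \bb(K)=(b_0(K),b_1(K),b_2(K),\dots). \]
As in \cite{zupan}, we put $b_g(K)=0$ when $K$ lies in a genus $g$ Heegaard surface. Doll does not allow the value zero, and we denote his version of the invariant by $b_g^+(K)=\max\{b_g(K),1\}$.

Let $K_{p,q}$ be the $(p,q)$-cable of a nontrivial knot $K$, where $q\geq 2$ is the winding number. This paper is concerned with the following question.

\begin{question}\label{quest}
How does the bridge spectrum of $K_{p,q}$ depend on $K$, $p$ and $q$?
\end{question}

Answers are known in several cases:
\begin{itemize}
\item $b_0(K_{p,q})=q\, b_0(K)$, by Schubert \cite{schubert} (see also Schultens \cite{schbridge});
\item $\bb(K_{p,q})=(2q,q,0)$ if $K$ is a 2-bridge knot and not a torus knot, by Owad \cite{owad};
\item $b_1(K_{p,q})=q\, b_1(K)$ if $K$ is not a torus knot, as a consequence of a theorem of Taylor and Tomova on satellites \cite{tt}.
\end{itemize}
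In arbitrary genus, the strongest result we know of is the main theorem of \cite{zupan}. Let $K_0$ be a nontrivial $(p_0,q_0)$-torus knot, let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, and set
\[ d_i=|p_i-p_{i-1}q_{i-1}q_i|. \]

\begin{theorem}\label{old}\cite{zupan}
If $d_i>1$ for $1\leq i\leq n$, then $b_g(K_n)$ equals $q_n b_g(K_{n-1})$ for $g<n$, equals $\min\{d_n,q_n\}$ for $g=n$, and vanishes for $g>n$.
\end{theorem}

We answer Question \ref{quest} for all companions, all slopes and all genera. Let $t(K)$ be the tunnel number of $K$. The knot $K$ lies in no Heegaard surface of genus less than $t(K)$, and we let $R(K)$ be the set, possibly empty, of surface slopes with which it lies in Heegaard surfaces of genus exactly $t(K)$. Here is our main theorem.

\begin{theorem}\label{main}
Let $K\subset S^3$ be a nontrivial knot with tunnel number $t$.
\be
\item If $g<t$, then $b_g(K_{p,q})=q\, b_g(K)$.
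\item $b_t^+(K_{p,q})=\min\big(\{q\, b_t^+(K)\}\cup\{|p-qr| : r\in R(K)\}\big)$.
\item If $g>t$, then $b_g(K_{p,q})=0$.
\ee
In particular, $b_g(K_{p,q})\geq q\, b_g(K)$ for every $g$, and $\bb(K_{p,q})=q\cdot\bb(K)$ whenever $R(K)$ is empty.
\end{theorem}

Thus Schubert's inequality holds for cables in every genus. Part (2) gives $b_t(K_{p,q})$ itself unless $|p-qr|=1$ for some $r\in R(K)$. In that case $b_t(K_{p,q})$ is $0$ or $1$, and Theorem \ref{zero} distinguishes the two values by a condition on the exterior of $K$.

To iterate Theorem \ref{main}, one must know the tunnel number and the set $R$ at each stage. We determine both for all iterated torus knots, which removes the hypothesis from Theorem \ref{old}. The argument also allows $K_0$ to be a 2-bridge knot which is not a torus knot, and in that case we put $d_1=\infty$. Let $\nu_n$ be the largest size of a subset of $\{1\leq i\leq n : d_i=1\}$ which contains no two consecutive integers, and define
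\[ t_n=n+1-\nu_n \qquad (n\geq -1). \]

\begin{theorem}\label{iterated}
Let $K_n$, $n\geq 1$, be any iterated cable of a nontrivial torus knot or 2-bridge knot $K_0$. Then $t(K_n)=t_n$, and
\[ b_g(K_n)=\begin{cases}
q_n\, b_g(K_{n-1}) & \text{if } g<t_{n-1};\\
\min\{d_n,q_n\} & \text{if } g=t_{n-1}>t_{n-2};\\
q_n & \text{if } g=t_{n-1}=t_{n-2};\\
0 & \text{if } g>t_{n-1}.
\end{cases} \]
\end{theorem}

When every $d_i$ exceeds one we have $t_n=n+1$, and we recover Theorem \ref{old} and the tunnel numbers found in \cite{zupan}. In general the spectrum can be about half as long. The first instance of this drop, that $t(K_1)=1$ when $d_1=1$, is part of Morimoto and Sakuma's classification of tunnel number one satellites \cite{ms}.

Like Schultens \cite{schbridge}, we study the level curves of a height function on the companion torus. We do not try to simplify these curves. We use only the cycle in their Reeb graph, which singles out a slope on the torus. Meridional and integral slopes account for the two kinds of terms in Theorem \ref{main}(2). All other slopes are excluded by the following result, proved in a stronger form as Theorem \ref{level}.

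\begin{theorem}\label{levelintro}
If $K_{p,q}$ lies in a genus $g$ Heegaard surface for $S^3$ with surface slope $pq$, then $g>t(K)$.
\end{theorem}

The inequality $t(K_{p,q})\geq t(K)$ of Wang and Zou \cite{wz} gives $g\geq t(K)$ here. The strict inequality is what we need in genus $t(K)$.

Section \ref{pre} collects the results we quote, and Section \ref{cables} treats surfaces in cable spaces. Tunnel numbers are computed in Section \ref{tunnel}. Section \ref{closed} proves Theorem \ref{levelintro}, and Section \ref{spec} completes the proofs of Theorems \ref{main} and \ref{iterated}. We end with an example in Section \ref{example} and some questions in Section \ref{questions}.

\section{Preliminaries}\label{pre}

All surfaces and 3-manifolds are compact and orientable. We write $N(\cdot)$ and $\eta(\cdot)$ for closed and open regular neighborhoods, and $E(K)=S^3\setminus\eta(K)$. A properly embedded surface is \emph{essential} if it is connected, incompressible, not a sphere, and not $\pd$-parallel. It is \emph{strongly irreducible} if it has compressing disks on both sides and each disk on one side meets each disk on the other. The Heegaard genus $g(M)$ is taken over all partitions of the components of $\pd M$, and $t(K)=g(E(K))-1$.

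For $b\geq 1$, a \emph{$(g,b)$-splitting} of $K$ is a genus $g$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b$ simultaneously $\pd$-parallel arcs. A knot in a genus $g$ Heegaard surface can be perturbed to give a $(g,1)$-splitting, so $b_g^+(K)$ is the least $b$ for which a $(g,b)$-splitting exists. Tubing the surface of a $(g,1)$-splitting along one of its arcs gives a Heegaard surface for $E(K)$. Hence
\begin{equation}\label{onebridge}
b_g(K)\leq 1 \quad\Longrightarrow\quad t(K)\leq g.
\end{equation}
If $K$ lies in a closed surface $F\subset S^3$, its \emph{surface slope} is the linking number of $K$ with a parallel copy in $F$.

We use the following standard facts. The first comes from amalgamation, and the second from Casson and Gordon's version of Haken's lemma.

\begin{theorem}\label{genus}\cite{schamal,cg}
\be
\item If a closed connected surface $F$ of positive genus separates $M$ into $M_1$ and $M_2$, then $g(M)\leq g(M_1)+g(M_2)-g(F)$.
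\item Heegaard genus is additive under boundary connected sum.
\ee
\end{theorem}

Next is Scharlemann and Thompson's untelescoping of a minimal genus splitting.

\begin{theorem}\label{thin}\cite{st}
Let $M\subset S^3$ have connected, incompressible boundary of positive genus. There are disjoint closed incompressible surfaces $F_1,\dots,F_s$ of positive genus, with $s\geq 0$, which cut $M$ into blocks $W_0,\dots,W_s$, and there are strongly irreducible Heegaard surfaces $\Sigma_j$ for $W_j$, such that
\[ g(M)=\sum g(\Sigma_j)-\sum g(F_j). \]
\end{theorem}

\begin{theorem}\label{position}
Let $\Sigma$ be a strongly irreducible Heegaard surface for an irreducible 3-manifold $W$ with incompressible boundary.
\be
\item \cite{schsmall} If $A$ is an incompressible and $\pd$-incompressible annulus, then $\Sigma$ can be isotoped to meet $A$ only in cores of $A$.
\item \cite[Theorem 3.3]{local} Suppose $V\subset W$ is a solid torus and $\Sigma$ meets $\pd V$ in essential, non-meridional curves. Then $\Sigma\cap V$ is obtained from a collection of $\pd$-parallel annuli by attaching at most one tube, along an arc parallel to an arc of $\pd V$.
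\item \cite[Lemma 3.3]{bss}, \cite[Lemma 5.2]{zupan} If $\mathcal T$ is a disjoint union of essential tori, then $\Sigma$ can be isotoped to meet $\pd N(\mathcal T)$ in essential curves so that either
\be
\item $\Sigma$ is transverse to $\mathcal T$ apart from at most one saddle, and $\Sigma\setminus\eta(\mathcal T)$ is incompressible in $W\setminus\eta(\mathcal T)$; or
\item $\Sigma$ is transverse to $\mathcal T$, one component of $\Sigma\setminus\eta(\mathcal T)$ is strongly irreducible in $W\setminus\eta(\mathcal T)$, and the others are incompressible.
\ee
\ee
\end{theorem}

That the curves in (3) are essential is established in the course of the cited proofs.

\begin{lemma}\label{maxcomp}\cite{cg}, \cite[Lemma 5.5]{prox}
Let $P$ be a connected, separating, strongly irreducible surface in an irreducible 3-manifold $Z$. Compressing $P$ maximally to one side and discarding spheres yields a surface which is incompressible in $Z$.
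\end{lemma}

Finally, consider a family of disjoint $\pd$-parallel annuli and tori in a 3-manifold $Z$, and suppose that none of their regions of parallelism carries all of $\pi_1(Z)$. The complement of each region does carry $\pi_1(Z)$, so any two regions are disjoint or nested. Removing all the regions therefore leaves an isotopic copy of $Z$, which we call the \emph{central piece}.

\section{Cables and iterated cables}\label{cables}

Slopes on $\pd N(K)$ are written in meridian and preferred longitude coordinates, and $\Delta(\frac ab,\frac cd)=|ad-bc|$. A slope is \emph{fractional} if it is neither an integer nor the meridian $\frac10$. For coprime $p$ and $q$ with $q\geq 2$, the cable $K_{p,q}$ is a curve of slope $\frac pq$ in $\pd N(K)$. Its surface slope in this torus is $pq$.

Our upper bounds come from three constructions, versions of which appear in \cite[Section 6]{zupan}.

\begin{lemma}\label{upper}
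Let $K$ be a knot, possibly trivial.
\be
\item If $K$ has a $(g,b)$-splitting, then $K_{p,q}$ has a $(g,qb)$-splitting.
\item If $K$ lies in a genus $g$ Heegaard surface with surface slope $r$, then $K_{p,q}$ has a $(g,|p-qr|)$-splitting.
\item If $g>t(K)$, then $b_g(K)=0$, and $K_{p,q}$ lies in a genus $g$ Heegaard surface with surface slope $pq$.
\ee
\end{lemma}

\begin{proof}
In (1), the Heegaard surface cuts $\pd N(K)$ into tubes around trivial arcs, and $K_{p,q}$ can be taken to cross each tube in $q$ spanning arcs. In (2), it cuts $\pd N(K)$ into two annuli of slope $r$, each $\pd$-parallel in its handlebody, and $K_{p,q}$ crosses each in $|p-qr|\geq 1$ spanning arcs. In both cases the arcs are trivial. In (3), some genus $g$ splitting of $S^3$ has a handlebody obtained from $N(K)$ by attaching 1-handles. A curve of any slope in $\pd N(K)$ can be chosen to miss their feet.
\end{proof}

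Pushing $K_{p,q}$ into $N(K)$ and drilling it out produces the \emph{cable space} $C_{p,q}$, with \emph{outer} boundary $\pd N(K)$ and \emph{inner} boundary $\pd N(K_{p,q})$. It is Seifert fibered over an annulus with one cone point of order $q$. Its essential surfaces were described by Gordon and Litherland.

\begin{lemma}\label{GL}\cite{gl}, \cite[Lemma 3.1]{zupan}
An essential surface $S\subset C_{p,q}$ is of one of two types.
\be
\item $S$ is a vertical annulus. Its outer boundary curves have slope $\frac pq$, and its inner boundary curves have slope $pq$.
\item $S$ is horizontal, and is a fiber of a fibration of $C_{p,q}$ over the circle. It meets both boundary tori, and if its outer slope is $r$, its inner slope is $q^2r$. For some $u\geq 1$, it meets each regular Seifert fiber $uq$ times, and $\chi(S)=-u(q-1)$.
\ee
The planar horizontal surfaces are the following:
\be
\item[(a)] for each $r$ with $\Delta(r,\frac pq)=1$, a surface with $q$ outer curves of slope $r$ and one inner curve;
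\item[(b)] for each integer $k$, a surface with $q$ inner curves of slope $\frac{kpq+1}{k}$ and one outer curve, of slope $\frac{kpq+1}{kq^2}$.
\ee
\end{lemma}

The complement of a connected horizontal surface $S$ is a product, so every essential surface disjoint from $S$ is parallel to $S$.

Now let $K_n$ be as in Theorem \ref{iterated}. We have
\[ E(K_n)=C_0\cup_{T_1}C_1\cup_{T_2}\dots\cup_{T_n}C_n, \]
where $C_0=E(K_0)$, $C_j=C_{p_j,q_j}$ for $j\geq1$, and $T_j=\pd N(K_{j-1})$. Put $T_0=\emptyset$ and $T_{n+1}=\pd E(K_n)$. We need the following properties of $K_0$.
\be
\item[(K1)] $t(K_0)=b_1^+(K_0)=1$.
\item[(K2)] Every essential surface in $C_0$ has nonempty boundary of integral slope. It is an annulus only if $K_0$ is a torus knot and the slope is $p_0q_0$.
\item[(K3)] Surgery on $K_0$ along a fractional slope $r$ never gives $S^3$. It gives a manifold with cyclic fundamental group only if $K_0$ is a torus knot and $\Delta(r,p_0q_0)=1$.
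\ee
The first is classical. For torus knots, (K2) holds because the essential surfaces are the Seifert surface and the cabling annulus; for 2-bridge knots it is due to Hatcher and Thurston \cite{ht}. Property (K3) follows from \cite{moser} and the cyclic surgery theorem \cite{cgls}.

The first half of the next lemma is an observation from \cite[Section 3]{zupan}. We will play it against the second half.

\begin{lemma}\label{slopes}
Let $S$ be an essential surface in $C_j$.
\be
\item If $S$ misses $T_j$ or meets it in an integral slope, then $S$ meets $T_{j+1}$ in an integral slope.
\item If $S$ misses $T_{j+1}$ or meets it in a fractional slope, then $j\geq 1$ and $S$ meets $T_j$ in a fractional slope.
\ee
In either case, $S$ is horizontal if it meets both $T_j$ and $T_{j+1}$.
\end{lemma}

\begin{proof}
For $j=0$ this is (K2). For $j\geq 1$, a vertical annulus has fractional slope on $T_j$ and integral slope on $T_{j+1}$, wherever it meets them. For a horizontal surface, multiplication by $q_j^2$ preserves integral slopes, and division by $q_j^2$ preserves fractional slopes.
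\end{proof}

\begin{lemma}\label{closedsurf}
Every closed connected incompressible surface of positive genus in $E(K_n)$ is isotopic to one of $T_1,\dots,T_{n+1}$.
\end{lemma}

\begin{proof}
Minimize the intersection of the surface with the tori $T_j$. If the intersection is nonempty, the tori cut the surface into essential pieces. Starting in the first $C_j$ which it meets and applying Lemma \ref{slopes}(1) repeatedly, we find that the surface meets $T_{n+1}$, which is absurd. So it lies in a single $C_j$, where it is $\pd$-parallel by (K2) and Lemma \ref{GL}.
\end{proof}

\section{The tunnel number of iterated cables}\label{tunnel}

As in \cite[Section 4]{zupan}, we untelescope a minimal splitting and add up Euler characteristics in the pieces $C_j$. In place of the classification of splittings of graph manifolds used there, we Dehn fill the one piece in which the surface compresses.

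Fix $0\leq l<m\leq n$, and let $\Sigma$ be a strongly irreducible Heegaard surface for $W=C_l\cup\dots\cup C_m$. Call $T_{l+1},\dots,T_m$ the \emph{interior tori}. A closed incompressible surface in a compression body is parallel into the negative boundary, and so
\begin{equation}\label{meets}
\text{$\Sigma$ meets every torus in $W$ which is isotopic to an interior torus.}
\end{equation}

\begin{lemma}\label{structure}
After an isotopy, $\Sigma$ meets each interior torus $T_j$ in essential curves of some slope $r_j$, and there is an index $i$, $l\leq i\leq m$, with the following properties.
\be
\item The slope $r_j$ is integral for $j\leq i$ and fractional for $j>i$.
\item For $j\neq i$, the surface $\Sigma\cap C_j$ is incompressible and has an essential component. If also $l<j<m$, its essential components are horizontal.
\item No essential surface in $C_i$ has all of its boundary on interior tori with the slopes $r_j$.
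\item $\Sigma\cap C_i$ consists of a strongly irreducible component $P$ and possibly some $\pd$-parallel annuli.
\ee
\end{lemma}

\begin{proof}
Apply Theorem \ref{position}(3) to the interior tori, and identify the components of their exterior with the $C_j$. Suppose that $\Sigma\cap C_j$ is incompressible and $T\subset\pd C_j$ is an interior torus. Then some essential component of $\Sigma\cap C_j$ meets $T$. Otherwise only $\pd$-parallel annuli meet $T$, and pushing $T$ past them contradicts \eqref{meets}.

Suppose alternative (a) holds. Because $\Sigma$ separates, the curves on the two sides of a saddle can be projected to disjoint curves in the torus. So $\Sigma$ has the same slope on both sides of each interior torus. Applying Lemma \ref{slopes}(1) to $C_l,\dots,C_m$ in turn shows that $\Sigma$ meets $T_{m+1}\subset\pd W$, a contradiction.

Hence (b) holds. Let $C_i$ contain the strongly irreducible component. Statements (1) and (2) follow by applying Lemma \ref{slopes}(1) to $C_l,\dots,C_{i-1}$ and Lemma \ref{slopes}(2) to $C_m,\dots,C_{i+1}$, in these orders. A surface as in (3) would satisfy the hypotheses of both parts of Lemma \ref{slopes}, which is impossible. Finally, (4) follows from (3).
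\end{proof}

Let $\widehat C_i$ be obtained from $C_i$ by filling each interior torus $T_j\subset\pd C_i$ along $r_j$. Let $\widehat P\subset\widehat C_i$ be obtained by capping off $P$ with meridian disks.

\begin{lemma}\label{fill}
The surface $P$ meets each interior torus in $\pd C_i$ in a positive even number of curves. Moreover, $\widehat P$ is a Heegaard surface for $\widehat C_i$ which cuts the cores of the filling solid tori into trivial arcs.
\end{lemma}

\begin{proof}
Let $Z$ be the central piece of $C_i$ determined by the annuli of Lemma \ref{structure}(4). By \eqref{meets}, $P$ lies in $Z$ and meets each component of $\pd Z$ which corresponds to an interior torus. Since the interior of $Z$ meets $\Sigma$ only in $P$, the surface $P$ separates $Z$, and the number of curves on each torus is even. Compressing disks for $P$ can be moved off the incompressible annuli, so $P$ is strongly irreducible in $Z$. From now on we identify $Z$ with $C_i$.

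Let $P_+$ and $P_-$ be the results of compressing $P$ maximally to the two sides and discarding spheres. Let $U\supset P$ be the region between them, including the balls bounded by the discarded spheres. By Lemmas \ref{maxcomp} and \ref{structure}(3), each component of $P_\pm$ is a $\pd$-parallel annulus or torus. The interior of their central piece must meet $\Sigma$ by \eqref{meets}, so the central piece is $U$. Thus each side of $P$ is obtained by attaching 1-handles to regions of parallelism. These regions are collars of unfilled boundary tori, and solid tori lying over the annuli between adjacent curves of $\pd P$.

The capping disks cut the filling solid tori into 2-handles, one attached along a longitude of each solid torus region. The union of such a region with its 2-handle is a ball, in which the cocore of the 2-handle is a trivial arc. So each side of $\widehat P$ is obtained by attaching 1-handles to these balls and to collars of boundary tori. The lemma follows.
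\end{proof}

\begin{lemma}\label{count}
We have $g(\Sigma)-1\geq m-l$. If equality holds, then $d_j=1$ for some $j$ with $l<j\leq m$.
\end{lemma}

\begin{proof}
Put $x_j=-\frac12\chi(\Sigma\cap C_j)\geq 0$, so that $g(\Sigma)-1=\sum x_j$.

Suppose $l<j<m$ and $j\neq i$. The essential components of $\Sigma\cap C_j$ are parallel copies of a nonseparating horizontal surface. Since $\Sigma$ separates and the remaining components are $\pd$-parallel annuli, the number of copies is even. By Lemma \ref{GL}, $x_j\geq u(q_j-1)\geq 1$. If $x_j=1$, then $u=1$ and $q_j=2$, so each copy meets a regular fiber twice. Thus
\begin{equation}\label{small}
x_j=1\quad\Longrightarrow\quad q_j=2\ \text{ and }\ \Delta\big(r_j,\tfrac{p_j}{2}\big)\leq 2.
\end{equation}

Let $e=x_i$ if $i\in\{l,m\}$, and let $e=x_i-1$ otherwise. Then
\begin{equation}\label{sum}
g(\Sigma)-1\geq (m-l-1)+e.
\end{equation}
Since $x_i=g(P)-1+\frac12|\pd P|$, Lemma \ref{fill} shows that $e$ is an integer and $e\geq g(P)$, with equality only if $P$ has exactly two curves on each interior torus in $\pd C_i$.

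We claim that $e\geq 1$. If $e=0$, then $\widehat P$ is a sphere and $\widehat C_i=S^3$. By (K3), $i\neq 0$, and since $\widehat C_i$ is closed, $l<i<m$. The core of the solid torus attached to $T_i$ has one bridge with respect to $\widehat P$, so it is unknotted. Hence filling $C_i$ along $r_{i+1}$ alone gives a solid torus whose meridian meets $r_i$ once. This filling is Seifert fibered over a disk with cone points of orders $q_i$ and $\Delta(r_{i+1},p_iq_i)$, so the second order is one. As $r_{i+1}$ is fractional, $r_{i+1}=p_iq_i+\frac1k$ with $|k|\geq 2$. The planar surface (b) of Lemma \ref{GL} caps off to a meridian disk of the solid torus. But $r_i$ is an integer, so
\[ \Delta\Big(r_i,\frac{kp_iq_i+1}{kq_i^2}\Big)=|kq_i(p_i-q_ir_i)+1|\geq 3. \]
This contradiction proves the claim, and with it the inequality.

Now suppose $g(\Sigma)-1=m-l$. Then $e=1$ and \eqref{sum} is an equality. So for $j\neq i$ we have $x_j=1$ if $l<j<m$, and $x_j=0$ if $j\in\{l,m\}$. If $i\neq l$, then $\Sigma\cap C_l$ contains an essential annulus, so $C_l$ is Seifert fibered and $r_{l+1}=p_lq_l$. Likewise, if $i\neq m$, then $r_m=p_m/q_m$.

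Since $g(\widehat P)\leq 1$ and $\widehat C_i$ has at most one boundary component, $\pi_1(\widehat C_i)$ is cyclic. It follows that $C_i$ is Seifert fibered and that one of the filling slopes meets a regular fiber once. For $i=0$ this is (K3). For $i\geq1$, no filling slope is a fiber by Lemma \ref{structure}(1). If each met the fiber at least twice, then $\widehat C_i$ would fiber over a disk with two cone points or a sphere with three, and its group would not be cyclic. We are left with three cases.

\smallskip
\noindent\textbf{Case 1}: $i\geq l+2$. Applying \eqref{small} with $j=l+1$ gives $q_{l+1}=2$ and $d_{l+1}\leq 2$. Since $p_{l+1}$ is odd, so is $d_{l+1}$. Hence $d_{l+1}=1$.

\smallskip
\noindent\textbf{Case 2}: $i=l+1$ and $\Delta(r_i,p_i/q_i)=1$. Since $r_i=p_lq_l$, this says that $d_i=1$.

\smallskip
\noindent\textbf{Case 3}: $i<m$ and $\Delta(r_{i+1},p_iq_i)=1$. If $i+1=m$, this says that $d_m=1$. Otherwise, write $r_{i+1}=p_iq_i+\frac1k$ with $|k|\geq 2$. By \eqref{small}, $q_{i+1}=2$ and
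\[ 2\geq\Delta\big(r_{i+1},\tfrac{p_{i+1}}{2}\big)=|2-k(p_{i+1}-2p_iq_i)|\geq 2d_{i+1}-2. \]
Again $d_{i+1}$ is odd, so $d_{i+1}=1$.
\end{proof}

The definition of $t_n$ gives $t_{-1}=0$, $t_0=1$, and, for $n\geq 1$,
\begin{equation}\label{rec}
t_{n-1}\leq t_n\leq t_{n-1}+1,\qquad
t_n=\begin{cases} t_{n-1}+1 & \text{if } d_n>1;\\ t_{n-2}+1 & \text{if } d_n=1.\end{cases}
\end{equation}

\begin{theorem}\label{tunnelthm}
For all $n\geq 0$, we have $t(K_n)=t_n$ and $b^+_{t_n}(K_n)=1$.
\end{theorem}

\begin{proof}
We first show by induction that $K_n$ has a $(t_n,1)$-splitting, so that $t(K_n)\leq t_n$ by \eqref{onebridge}. The case $n=0$ is (K1). If $d_n>1$, then by Lemma \ref{upper}(3) the knot $K_n$ lies in a Heegaard surface of genus $t_{n-1}+1=t_n$. If $d_n=1$, then $K_{n-1}$ is a cable of $K_{n-2}$, where $K_{-1}$ is the unknot. So $K_{n-1}$ lies with surface slope $p_{n-1}q_{n-1}$ in a Heegaard surface of genus $t_{n-2}+1=t_n$, and Lemma \ref{upper}(2) gives the required splitting.

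For the lower bound, apply Theorem \ref{thin} to $E(K_n)$. By Lemma \ref{closedsurf}, the incompressible surfaces are parallel to tori $T_j$, so
\[ t(K_n)=\sum\big(g(\Sigma_j)-1\big). \]
Each block is either a product $T^2\times I$ or a copy of some $C_l\cup\dots\cup C_m$, and the intervals $[l,m]$ which occur partition $\{0,\dots,n\}$. A product contributes at least $0$ to the sum. A block with $l=m$ contributes at least $1$, since $\pi_1(C_l)$ is not abelian. By Lemma \ref{count}, any other block contributes either at least $m-l+1$ or exactly $m-l$, and in the second case we may choose an index $j$ with $l<j\leq m$ and $d_j=1$. Because $j>l$, indices chosen from different blocks are never consecutive. So the second case occurs at most $\nu_n$ times, and $t(K_n)\geq n+1-\nu_n$.
\end{proof}

\section{Cables in closed surfaces}\label{closed}

In this section $K$ is an arbitrary nontrivial knot. A closed connected surface $F\subset S^3$ splits $S^3$ into two manifolds $M_1$ and $M_2$, and we define its \emph{amalgamated genus} by
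\[ a(F)=g(M_1)+g(M_2)-g(F). \]
A Heegaard surface has $a(F)=g(F)$. Allowing other surfaces gives us the freedom to compress.

\begin{lemma}\label{compress}
Let $c\subset F$ be a nontrivial knot, and suppose that $F\cap E(c)$ is compressible in $E(c)$. Then $c$ lies, with the same surface slope, in a closed connected surface $F'$ with $g(F')<g(F)$ and $a(F')\leq a(F)$.
\end{lemma}

\begin{proof}
Let $D$ be a compressing disk, say in $M_1$. The curve $\pd D$ is essential in $F$, since $c$ cannot lie in a disk. Put $M_2'=M_2\cup N(D)$. A Heegaard surface for $M_2$ is also one for $M_2'$, so $g(M_2')\leq g(M_2)$.

If $\pd D$ does not separate $F$, let $F'$ be the compressed surface. Then $M_1$ is the boundary connected sum of $M_1\setminus\eta(D)$ and a solid torus. By Theorem \ref{genus}(2), both $g(M_1)$ and $g(F)$ drop by one, so $a(F')\leq a(F)$.

Otherwise compression yields two surfaces $F'\supset c$ and $F''$, and $D$ splits $M_1$ into manifolds $M_1'$ and $M_1''$ which they bound. The sides of $F'$ are $M_1'$ and $M_2'\cup_{F''}M_1''$. By both parts of Theorem \ref{genus},
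\[ a(F')\leq g(M_1')+\big(g(M_2)+g(M_1'')-g(F'')\big)-g(F')=a(F). \qedhere \]
\end{proof}

Fix $p$ and $q$. We say that a solid torus $V\subset S^3$ is \emph{attached} to a closed surface $F$ if its core is isotopic to $K$ and $V\cap F$ is a single annulus in $\pd V$ of slope $\frac pq$. The complementary annulus in $\pd V$ is the \emph{frontier} of $V$. The cores of both annuli are copies of the nontrivial knot $K_{p,q}$, so both annuli are incompressible.

\begin{lemma}\label{attach}
Let $V$ be a solid torus whose core is isotopic to $K$.
\be
\item If a closed surface $F$ meets $V$ in a nonempty family of properly embedded annuli of slope $\frac pq$, then the interior of $V$ contains a solid torus attached to $F$.
\item Suppose $V\subset M\subset S^3$ is attached to $\pd M$ and its frontier is $\pd$-compressible in $M$. Then some properly embedded disk cuts off from $M$ a solid torus with the same core as $V$. In particular, $\pd M$ is compressible in $M$.
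\ee
\end{lemma}

\begin{proof}
(1) The annuli are $\pd$-parallel in $V$, and their regions of parallelism carry the subgroup of index $q\geq 2$ in $\pi_1(V)$. The boundary of the central piece contains at least one of the annuli. Shrink the central piece slightly, leaving only a subannulus of that one in $F$.

(2) A $\pd$-compressing disk $D$ cannot lie in $V$, because $q\geq 2$. Hence $N(D)$ is a ball meeting $V$ in a disk, and $V\cup N(D)$ is a solid torus with the same core. Its frontier in $M$ is a disk.
\end{proof}

The next theorem contains Theorem \ref{levelintro}. For $F=\pd N(K_{p,q})$ it is the inequality $t(K_{p,q})\geq t(K)$ of Wang and Zou, and Case 2 of the proof adapts their use of untelescoping and of Scharlemann's theorem on solid tori \cite[Section 3]{wz}.

\begin{theorem}\label{level}
If a closed connected surface $F\subset S^3$ contains a copy of $K_{p,q}$ with surface slope $pq$, then $a(F)\geq t(K)+1$.
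\end{theorem}

\begin{proof}
By repeated use of Lemma \ref{compress}, we may assume that $F\cap E(c)$ is incompressible for \emph{every} copy $c\subset F$ of $K_{p,q}$ with surface slope $pq$.

We first find a solid torus attached to $F$. Take one such copy $c$, lying in $\pd N(K)$, and put $V'=N(K)\setminus\eta(c)$. The boundary of $V'$ consists of the cabling annulus $A'=\pd N(K)\setminus\eta(c)$ and an annulus $A''\subset\pd N(c)$ of slope $pq$. Isotope $F$, fixing $c$, so that $F\cap\pd N(c)$ lies in the interior of $A''$. By incompressibility and the irreducibility of $E(c)$, we may also arrange that $F$ meets $A'$ only in cores. Then $F\cap V'$ is nonempty. It is incompressible in $V'$, because its boundary curves are knotted and so cannot lie in a disk of $F$. Hence it consists of annuli of slope $\frac pq$.

By Lemma \ref{attach}(1), there is a solid torus $V$ attached to $F$, say with $V\subset M_1$. Let $A$ be its frontier. It suffices to find a copy $K'\subset M_1$ of $K$ with
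\begin{equation}\label{drill}
g(M_1\setminus\eta(K'))\leq g(M_1),
\end{equation}
for then Theorem \ref{genus}(1) gives $t(K)+1=g(E(K'))\leq a(F)$.

\smallskip
\noindent\textbf{Case 1}: $F$ is compressible in $M_1$.

Choose a compressing disk $D$ meeting $A$ minimally. It cannot lie in $V$, since $V\cap F$ is incompressible. It cannot be disjoint from $V$, by our initial assumption applied to the core of $V\cap F$. So $D$ meets $A$. Surgery on $D$ would remove any circle of intersection, or any arc which is inessential in $A$, so $D\cap A$ consists of spanning arcs of $A$. An outermost one in $D$ cuts off a $\pd$-compressing disk for $A$.

By Lemma \ref{attach}(2), $M_1$ is the boundary connected sum of a manifold $M'$ and a solid torus whose core $K'$ is the core of $V$. Then $M_1\setminus\eta(K')$ is the boundary connected sum of $M'$ and $T^2\times I$. Its genus is at most $g(M')+1$, which equals $g(M_1)$ by Theorem \ref{genus}(2). This is \eqref{drill}.

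\smallskip
\noindent\textbf{Case 2}: $F$ is incompressible in $M_1$.

Apply Theorem \ref{thin} to $M_1$, and isotope the surfaces $F_j$ to meet $A$ only in cores. As before, they meet $V$ in annuli of slope $\frac pq$, if at all. Using Lemma \ref{attach}(1) if necessary, we may replace $V$ by a solid torus which lies in one block $W_j$ and is attached to $\pd W_j$. As $\pd W_j$ is incompressible in $W_j$, Lemma \ref{attach}(2) shows that the new frontier $A$ is $\pd$-incompressible.

By Theorem \ref{position}(1), we may assume that $\Sigma_j$ meets $A$ in cores. The intersection is nonempty, because an incompressible annulus in a compression body with both ends on the negative boundary is $\pd$-parallel. Push $V$ slightly off $\pd W_j$ and apply Theorem \ref{position}(2). If there is a tube, we isotope it into a collar of $\pd V$ and delete this collar from $V$. Now $\Sigma_j\cap V$ is a nonempty family of annuli of slope $\frac pq$, so Lemma \ref{attach}(1) provides a solid torus attached to $\Sigma_j$. Let $K'$ be its core, and let $H$ be the compression body of the splitting of $W_j$ which contains it.

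The frontier of this solid torus is an incompressible annulus with both ends on $\pd_+H$, so it is $\pd$-compressible in $H$. By Lemma \ref{attach}(2), a disk cuts off from $H$ a solid torus with core $K'$. Thus $H\setminus\eta(K')$ is a compression body, and $\Sigma_j$ is a Heegaard surface for $W_j\setminus\eta(K')$. Applying Theorem \ref{genus}(1) along $F_1,\dots,F_s$ gives \eqref{drill}.
\end{proof}

\section{Computing the bridge spectra}\label{spec}

A genus $g$ Heegaard surface $\Sigma\subset S^3$ determines a \emph{sweepout} $f\colon S^3\to[-1,1]$. Here $f^{-1}(\pm1)$ are spines of the two handlebodies, and on their complement $f$ is the projection $\Sigma\times(-1,1)\to(-1,1)$. For a $(g,b)$-splitting of a knot $L$, we may choose $f$ so that $L$ misses the spines and $f|_L$ is a Morse function with $b$ maxima. Conversely, a knot in such a position has a $(g,b)$-splitting: pull its maxima up and its minima down along disjoint monotone arcs until a single level separates them.

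A torus $T\subset S^3$ is in \emph{general position} if it is transverse to the spines and, away from the spines, $f|_T$ is a Morse function with distinct critical values. The points where $T$ meets the spines are counted among the extrema of $f|_T$.

\begin{lemma}\label{reeb}
Let $T$ be a torus in general position. There are an integer $k\geq 1$ and essential simple closed curves $c,\lambda\subset T$ such that
\be
\item $c$ is a component of the transverse intersection of $T$ with a level surface;
\item $\lambda$ crosses $c$ exactly once and has a $(g,k)$-splitting;
\item $f$ has at least $k\,\Delta(L,c)$ local maxima on every essential simple closed curve $L\subset T$.
\ee
\end{lemma}

\begin{proof}
Let $\pi\colon T\to G$ be the map to the Reeb graph, which collapses each component of each level set of $f|_T$ to a point. The function $f$ descends to $G$ and is strictly monotone on each edge. Extrema give vertices of valence one and saddles give vertices of valence three, so $\chi(G)=\frac12\chi(T)=0$. As $G$ is connected, it consists of a single cycle $Z$ with trees attached. Let $k\geq 1$ be the number of local maxima of $f|_Z$, and let $c$ be the preimage of a generic point of $Z$.

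Every vertex of $Z$ is a saddle. Over each edge of $Z$, choose a monotone arc in $T$ joining the saddle points at its two ends. These arcs form a simple closed curve $\lambda$ which $\pi$ maps homeomorphically onto $Z$. It crosses $c$ once, so both curves are essential. It misses the spines, and after its corners are rounded it has exactly $k$ maxima. This proves (1) and (2).

Let $\rho\colon G\to Z$ collapse the trees. The degree of $\rho\pi$ on $L$ is the algebraic intersection number of $L$ and $c$, so we may orient $L$ to make this degree $d=\Delta(L,c)$. Assume $d>0$. The universal cover of $G$ is a line with finite trees attached, and $\pi|_L$ lifts to a periodic path running from one end to the other. The extrema of $f|_Z$ lift to a sequence of points along the line, each of which separates the two ends. The times at which the path first reaches these points are increasing, and there are $2kd$ of them in a period. We obtain $2kd$ points in cyclic order on $L$ at which the values of $f$ alternately rise and fall. Hence $f|_L$ has at least $kd$ local maxima.
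\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is Lemma \ref{upper}(3). By \eqref{onebridge}, $b_g^+(K)=b_g(K)$ for $g<t$. So Lemma \ref{upper}(1) and (2) show that the right-hand sides in parts (1) and (2) are upper bounds.

Conversely, suppose $g\leq t$ and $L=K_{p,q}$ has a $(g,b)$-splitting. Choose a sweepout for which $L$ has $b$ maxima, and let $T=\pd N(K)$ be a torus containing $L$ as a curve of slope $\frac pq$. A small isotopy of the pair $(T,L)$ puts $T$ in general position without changing the number of maxima of $L$. Let $k$, $c$ and $\lambda$ be as in Lemma \ref{reeb}. The curve $c$ lies in a genus $g$ Heegaard surface $\Sigma'$. Since $\Sigma'$ and $T$ are transverse along $c$, they induce the same framing on it. Let $r$ be the slope of $c$ in $T$.

\smallskip
\noindent\textbf{Case 1}: $r=\frac{p'}{q'}$ is fractional. Then $c=K_{p',q'}$ lies in $\Sigma'$ with surface slope $p'q'$. Theorem \ref{level} gives $g>t$, a contradiction.

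\smallskip
\noindent\textbf{Case 2}: $r$ is an integer. Then $c$ is isotopic to $K$ and lies in $\Sigma'$ with surface slope $r$. By \eqref{onebridge}, $g=t$, and so $r\in R(K)$. Lemma \ref{reeb}(3) gives $b\geq|p-qr|$.

\smallskip
\noindent\textbf{Case 3}: $r$ is the meridian. Then $\lambda$ is a longitude, so it is isotopic to $K$, and $k\geq b_g^+(K)$. Lemma \ref{reeb}(3) gives $b\geq kq\geq q\,b_g^+(K)$.

\smallskip
This proves (2). For $g<t$ only Case 3 occurs, so $b_g^+(K_{p,q})=q\,b_g(K)\geq 2$, which proves (1). For the last sentence of the theorem, note that $b_g(K)=0$ for $g>t$, and that $b_t(K)=0$ exactly when $R(K)\neq\emptyset$.
\end{proof}

We turn to iterated cables. The sets $R(K_n)$ can be read off from the tunnel numbers by cabling once more.

\begin{lemma}\label{R}
Suppose that $n\geq 1$, or that $n=0$ and $K_0$ is a torus knot. Then $R(K_n)=\{p_nq_n\}$ if $t_n>t_{n-1}$, and $R(K_n)=\emptyset$ if $t_n=t_{n-1}$.
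\end{lemma}

\begin{proof}
If $t_n>t_{n-1}$, then $p_nq_n\in R(K_n)$ by Theorem \ref{tunnelthm} and Lemma \ref{upper}(3). Conversely, let $r\in R(K_n)$, and let $K_{n+1}$ be the $(3r+1,3)$-cable of $K_n$. By Lemma \ref{upper}(2) it has a $(t_n,1)$-splitting, so $t_{n+1}\leq t_n$ by \eqref{onebridge} and Theorem \ref{tunnelthm}. Now \eqref{rec} forces
\[ 1=d_{n+1}=|3(r-p_nq_n)+1| \quad\text{and}\quad t_{n-1}+1=t_{n+1}\leq t_n. \]
Hence $r=p_nq_n$ and $t_n>t_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iterated}]
The tunnel number is given by Theorem \ref{tunnelthm}. Apply Theorem \ref{main} with $K=K_{n-1}$ and $t=t_{n-1}$. This settles every $g\neq t$. By Theorem \ref{tunnelthm}, $b_t^+(K_{n-1})=1$. So by Lemma \ref{R}, $b_t^+(K_n)$ equals $\min\{d_n,q_n\}$ if $t_{n-1}>t_{n-2}$, and equals $q_n$ otherwise. This remains true if $n=1$ and $K_0$ is not a torus knot, since then $R(K_0)=\emptyset$ and $d_1=\infty$.

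It remains to exclude $b_t(K_n)=0$. In that event \eqref{onebridge} and \eqref{rec} would give $t_n=t_{n-1}$, and $R(K_n)$ would be nonempty. This contradicts Lemma \ref{R}.
\end{proof}

For a general companion, we have yet to say when $b_t(K_{p,q})$ is $0$ rather than $1$. Let $P\subset E(K)$ be a properly embedded surface, possibly disconnected, with nonempty essential boundary and no closed components. Call $P$ \emph{free} if $E(K)=X_1\cup X_2$ with $X_1\cap X_2=P$, where each $X_i$ is a disjoint union of handlebodies. The following estimate is modeled on Morimoto's bound for knots with free tangle decompositions \cite{morimoto}.

\begin{lemma}\label{free}
If $P\subset E(K)$ is free and has $2j$ boundary curves, then $t(K)\leq j-\frac12\chi(P)$.
\end{lemma}

\begin{proof}
Attach an external collar to $\pd E(K)$. The manifold $X_2$ meets the collar in $j$ annuli. Let $H$ be the union of $X_1$ with a 1-handle along a spanning arc of each annulus. The complement of $H$ is obtained by gluing a copy of $X_2$ to the collar along $j$ disks, at least one in each component of $X_2$, so it is a connected compression body. Hence $\pd H$ is connected and $H$ is a handlebody. Therefore $t(K)\leq-\chi(H)=j-\frac12\chi(P)$.
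\end{proof}

\begin{theorem}\label{zero}
Let $K$ be a nontrivial knot with tunnel number $t$. Then $b_t(K_{p,q})=0$ if and only if, for some integer $r$ with $|p-qr|=1$, the exterior $E(K)$ contains a free surface $P$ with $2q$ boundary curves of slope $r$ and $\chi(P)=2(q-t)$.
\end{theorem}

\begin{proof}
Both directions use the following observation. Let $Q\subset C_{p,q}$ be a connected horizontal surface. Two parallel copies of $Q$ cut $C_{p,q}$ into two products $Q\times I$. Since $Q$ meets the inner boundary, it is built from a collar of its outer boundary by adding bands. So gluing $Q\times I$ to a manifold along its outer annuli amounts to attaching 1-handles.

Suppose that $P$ exists. Extend it by two copies of the planar surface (a) of Lemma \ref{GL} with outer slope $r$. By the observation, the result cuts $E(K_{p,q})$ into two handlebodies. It has two boundary curves, of integral slope $q^2r$, which cobound an annulus in $N(K_{p,q})$ containing $K_{p,q}$. Adding this annulus gives a Heegaard surface for $S^3$ of Euler characteristic $2(q-t)+2(1-q)=2-2t$.

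Conversely, suppose $b_t(K_{p,q})=0$. By Lemma \ref{compress}, the knot $c=K_{p,q}$ lies in a closed connected surface $F$ such that $a(F)\leq t$ and $F_c=F\cap E(c)$ is incompressible. By Theorem \ref{level}, the surface slope $s$ is not $pq$. Nor is $F_c$ a $\pd$-parallel annulus, for then $F$ would be isotopic to $\pd N(c)$, which contains a copy of $c$ with surface slope $pq$.

Minimize the intersection of $F_c$ with the companion torus. The components of $F_c\cap C_{p,q}$ are then essential. As $s\neq pq$, they are parallel copies of a horizontal surface $Q$. Since $F_c$ separates and has two boundary curves, there are exactly two copies, each with one inner curve. Let $j$ be the number of outer curves of $Q$, so that $\chi(Q)=1-2g(Q)-j$.

Let $M_1,M_2$ be the sides of $F$, and put $P_0=F\cap E(K)$ and $X_i=M_i\cap E(K)$. By the observation, $M_i$ is obtained from $X_i$ by attaching 1-handles. Hence $S^3\setminus X_i$ is connected, and each component $X$ of $X_i$ has connected boundary. A minimal Heegaard splitting of $X$ provides $\tau(X)=g(X)-g(\pd X)$ properly embedded arcs whose exterior in $X$ is a handlebody. By Theorem \ref{genus}(2), the total number of arcs in $X_1$ and $X_2$ is
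\[ \tau(M_1)+\tau(M_2)=a(F)-g(F). \]
Move the ends of the arcs to distinct points of $P_0$, and tube $P_0$ along all of them. The result is a free surface $P$ with $2j$ boundary curves. Since $2-2g(F)=\chi(P_0)+2\chi(Q)$, Lemma \ref{free} gives
\[ t\geq a(F)=1-\chi(Q)-\tfrac12\chi(P)=2g(Q)+j-\tfrac12\chi(P)\geq 2g(Q)+t. \]
So $Q$ is planar and $\chi(P)=2(j-t)$. By Lemma \ref{GL}, $j=q$, and the outer slope $r$ satisfies $\Delta(r,\frac pq)=1$ and $q^2r=s$. The first equation shows that the denominator of $r$ is coprime to $q$, and the second that it divides $q^2$. Thus $r$ is an integer and $|p-qr|=1$.
\end{proof}

\section{An example}\label{example}

Let $K_0$ be the $(3,2)$-torus knot, and take $q_i=2$ and $p_i=4p_{i-1}+1$. The cabling parameters are $(3,2)$, $(13,2)$, $(53,2)$, $(213,2)$, and so on, and every $d_i$ equals one. Theorem \ref{iterated} gives $t(K_n)=\lfloor n/2\rfloor+1$ and
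\begin{align*}
\bb(K_1)&=(4,1,0), & \bb(K_2)&=(8,2,0),\\
\bb(K_3)&=(16,4,1,0), & \bb(K_4)&=(32,8,2,0).
\end{align*}
In general, $b_g(K_n)=2^{n+1-2g}$ when $2g\leq n+1$, and $b_g(K_n)=0$ otherwise. The formula of Theorem \ref{old} would assign to $K_2$ the spectrum $(8,2,1,0)$, so that formula fails without its hypothesis.

\section{Questions}\label{questions}

By Theorem \ref{iterated}, the condition in Theorem \ref{zero} is never met when $K$ is a torus knot, a 2-bridge knot, or an iterated cable of one of these. We do not know whether it is ever met.

\begin{question}
Is there a knot $K\subset S^3$ with a cable lying in a Heegaard surface of genus $t(K)$?
\end{question}

To iterate Theorem \ref{main} from an arbitrary knot, one would need to know when cabling raises the tunnel number. A criterion is proposed in \cite[Problem 1.1]{wz}.

\begin{question}
For which $K$, $p$ and $q$ is $t(K_{p,q})=t(K)$?
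\end{question}

Finally, Taylor and Tomova \cite{tt} ask how far their satellite theorem extends to higher genus. Our count of maxima in Lemma \ref{reeb}(3) depends on the knot lying in the companion torus, and it does not apply to other patterns.

\begin{question}
If $L$ is a satellite of $K$ with wrapping number $\omega$, is $b_g(L)\geq\omega\, b_g(K)$ for every $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bss} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. 6 (2006), 171--194.

\bibitem{cg} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem{cgls} M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{doll} H. Doll, \emph{A generalized bridge number for links in 3-manifolds}, Math. Ann. 294 (1992), 701--717.

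\bibitem{gl} C. McA. Gordon and R. Litherland, \emph{Incompressible planar surfaces in 3-manifolds}, Topology Appl. 18 (1984), 121--144.

\bibitem{ht} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985), 225--246.

\bibitem{morimoto} K. Morimoto, \emph{On the degeneration ratio of tunnel numbers and free tangle decompositions of knots}, Geom. Topol. Monogr. 12 (2007), 265--275.

\bibitem{ms} K. Morimoto and M. Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. 289 (1991), 143--167.

\bibitem{moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

\bibitem{owad} N. Owad, \emph{Bridge spectra of cables of 2-bridge knots}, arXiv:1706.03653.

\bibitem{local} M. Scharlemann, \emph{Local detection of strongly irreducible Heegaard splittings}, Topology Appl. 90 (1998), 135--147.

\bibitem{prox} M. Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. 228 (2006), 325--348.

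\bibitem{st} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem{schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem{schamal} J. Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\,\times\, S^1$}, Proc. London Math. Soc. 67 (1993), 425--448.

\bibitem{schsmall} J. Schultens, \emph{Additivity of tunnel number for small knots}, Comment. Math. Helv. 75 (2000), 353--367.

\bibitem{schbridge} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 539--544.

\bibitem{tt} S. Taylor and M. Tomova, \emph{The genus 1 bridge number of satellite knots}, arXiv:2401.01834.

\bibitem{wz} J. Wang and Y. Zou, \emph{On tunnel numbers of a cable knot and its companion}, arXiv:2002.07326.

\bibitem{zupan} A. Zupan, \emph{Bridge spectra of iterated torus knots}, Comment. Math. Helv. 89 (2014), 931--963. Statement numbers refer to arXiv:1301.7689.

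\end{thebibliography}

\end{document}
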